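\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TM}{T_{max}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}

\title[The critical exponent for gradient damping]{The critical exponent for gradient damping in a Keller--Segel type taxis model}
\author{Claude}
\date{Autonomous unpublished manuscript}
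\keywords{Chemotaxis, gradient nonlinearities, critical exponent, boundedness, finite-time blow-up}

\begin{document}

\begin{abstract}
We study the Neumann problem for
\begin{equation}\tag{$\Diamond$}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+au^\alpha-bu^\beta-c|\nabla u|^\gamma,\\
\tau v_t=\Delta v-v+u
\end{cases}
\end{equation}
in a smooth bounded domain of $\R^N$, $N\ge2$, where $a,b,c,\chi>0$, $1\le\alpha<\beta$, $\gamma\ge1$ and $\tau\in\{0,1\}$. Ishida, Lankeit and Viglialoro proved boundedness for $\frac{2N}{N+1}<\gamma\le2$ and asked whether smaller exponents admit unbounded solutions. We show the following.
\begin{enumerate}[label=\roman*)]
\item All solutions are global and bounded if $\tau=0$ and $\gamma\ge\frac{2N}{N+1}$, or if $\tau=1$ and $\gamma\ge\frac{2(N+2)}{N+4}$.
\item For $\tau=0$ the exponent $\frac{2N}{N+1}$ is optimal in every dimension. In a ball, and for any $\beta<2$, finite-time blow-up occurs for every $\gamma\in[1,\frac{2N}{N+1})$ outside the interval $[\frac43,\frac{2(N-2)}{N-1})$, which is empty if $N\le4$.
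\end{enumerate}
In particular, for each $N\ge3$ there are exponents for which the parabolic-elliptic system has exploding solutions while all solutions of the fully parabolic system are bounded.
\end{abstract}
\maketitle

\section{Introduction, main results and structure of the paper}

\subsection{Aggregation and mortality in ecological models}
A population which moves towards a signal of its own making, such as a chemical or the memory of places visited before, tends to aggregate. Mortality works against this tendency. Deaths by overcrowding are usually described by a logistic term. Deaths connected with motion, for instance by predation, can be described by an absorption depending on the gradient of the density, as proposed in \cite{Sou} for scalar equations and in \cite{ILV} for taxis systems. This paper is about how strong the second kind of mortality has to be in order to rule out a collapse.

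\subsection{The model}
In a smooth bounded domain $\Omega\subset\R^N$, $N\ge2$, we consider
\begin{equation}\label{system}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+f(u)-g(\nabla u)&\text{in }\Omega\times(0,\TM),\\
\tau v_t=\Delta v-v+u&\text{in }\Omega\times(0,\TM),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\TM),\\
u(\cdot,0)=u_0,\quad\tau v(\cdot,0)=\tau v_0&\text{in }\Ob,
\end{cases}
\end{equation}
where $\chi>0$, $\tau\in\{0,1\}$ and $\TM$ is the maximal existence time. The prototype is
\begin{equation}\label{proto}
f(u)=au^\alpha-bu^\beta,\qquad g(\nabla u)=c|\nabla u|^\gamma,\qquad a,b,c>0,\quad1\le\alpha<\beta,\quad\gamma\ge1.
\end{equation}
Initial data are always such that, for some $\delta\in(0,1)$,
\begin{equation}\label{data}
0\le u_0\in C^{1+\delta}(\Ob),\qquad0\le\tau v_0\in C^{2+\delta}(\Ob),\qquad\partial_\nu u_0=\tau\partial_\nu v_0=0\ \text{ on }\partial\Omega.
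\end{equation}

\subsection{Blow-up with and without logistic sources}
For $f=g=0$ and an elliptic signal equation, blow-up is classical \cite{JL,Nag}. Sufficiently strong quadratic degradation prevents it \cite{TW}, but superlinear degradation in general does not. Winkler \cite{W18} found exploding solutions of \eqref{system} with $\tau=0$, $g=0$ and $N\ge3$ for $\beta$ close to $1$. For the simpler signal equation of \cite{JL}, Fuest \cite{F21} covered all $\beta<\min\{2,\frac N2\}$. In $\R^3$, with $0=\Delta v+u$, Liu, Wang and Zhou \cite{LWZ} constructed blow-up in the presence of a weak quadratic degradation. On the other hand, Fuest \cite{F26} recently showed that for $\tau=1$ and $N=3$ a quadratic degradation below the parabolic-elliptic threshold already gives boundedness.

\subsection{Gradient damping}
For the heat equation with a superlinear source, the effect of gradient absorption on blow-up has been studied since \cite{CW}. For \eqref{system}, Ishida, Lankeit and Viglialoro \cite[Theorem 1.2]{ILV} proved that all solutions are bounded if $f(s)\le C_1-C_2s$ and $C_3|z|^\gamma\le g(z)\le C_g(1+|z|^2)$ with
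\[
\frac{2N}{N+1}<\gamma\le2 .
\]
Sufficient conditions for boundedness have since been found for attraction-repulsion models \cite{LACV}, for nonlocal sources \cite{DFV} and for models with boundary influx \cite{AFSV}. We are not aware of a blow-up result for \eqref{system}--\eqref{proto}, nor of a result in which the gradient term forces boundedness of all its solutions for some $\gamma\le\frac{2N}{N+1}$.

\subsection{Statement of the main results}
We address two questions, the first of which is posed in \cite[Remark 1]{ILV}.
\begin{enumerate}[label=$\mathcal Q_{\arabic*}$:]
\item Are there unbounded solutions for some $\gamma\in[1,\frac{2N}{N+1}]$, and where is the threshold?
\item Does the answer depend on $\tau$?
\end{enumerate}
Let
\[
\gamma_0:=\frac{2N}{N+1},\qquad\gamma_1:=\frac{2(N+2)}{N+4}.
\]
Both numbers equal $\frac43$ if $N=2$, and $\gamma_1<\gamma_0$ if $N\ge3$. We assume that, with positive constants $C_1,\dots,C_4$,
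\begin{equation}\label{fg}
\begin{cases}
f\colon\R\to\R\text{ and }g\colon\R^N\to[0,\infty)\text{ are locally Lipschitz},\quad f(0)\ge0,\quad g(0)=0,\\
f(s)\le C_1-C_2s\ \text{ for }s\ge0,\qquad g(z)\ge C_3|z|^\gamma-C_4\ \text{ for }z\in\R^N .
\end{cases}
\end{equation}

\begin{theorem}[Boundedness]\label{thmA}
Let $N\ge2$, let $\Omega\subset\R^N$ be a smooth bounded domain, $\chi>0$, $\tau\in\{0,1\}$ and
\[
\gamma\ge\gamma_\tau .
\]
Assume either that $f$ and $g$ are given by \eqref{proto}, or that they satisfy \eqref{fg} and $g(z)\le C_g(1+|z|^2)$ for some $C_g>0$. Then for all data as in \eqref{data}, problem \eqref{system} has a unique nonnegative global classical solution, and
\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big)<\infty .
\]
\end{theorem}

\begin{theorem}[Blow-up]\label{thmB}
Let $N\ge2$, $R>0$, $\Omega=B_R(0)\subset\R^N$, $\chi>0$ and $\tau=0$. Let $f$ and $g$ be given by \eqref{proto} with $\beta<2$ and
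\[
1\le\gamma<\frac{2N}{N+1}.
\]
If $N\ge5$, assume also that $\gamma\notin[\frac43,\frac{2(N-2)}{N-1})$. Then there is a radial $u_0\in C^\infty(\Ob)$ as in \eqref{data} for which $\TM<\infty$ and $\limsup_{t\nearrow\TM}\|u(\cdot,t)\|_{L^\infty(\Omega)}=\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega$ be a ball and let $f,g$ be given by \eqref{proto} with $\beta<2$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\tau=0$ and $N\in\{2,3,4\}$, all solutions are global and bounded if and only if $\gamma\ge\frac{2N}{N+1}$.
\item In no dimension $N\ge2$ can $\gamma_0$ be replaced by a smaller number in Theorem \ref{thmA}.
\item If $N\ge3$ and $\max\{\gamma_1,\frac{2(N-2)}{N-1}\}\le\gamma<\gamma_0$, then all solutions are global and bounded for $\tau=1$, whereas some solutions blow up in finite time for $\tau=0$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (iii) is a counterpart, on the level of exponents, of the effect found in \cite{F26}. Moreover, Section \ref{secI} applies without change to $c=0$. It therefore yields blow-up in the parabolic-elliptic system with logistic source for every $\beta<2$ and every $N\ge2$, including the planar case.
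\end{remark}

\begin{remark}[Open questions]
Two points remain unsettled. For $\tau=0$ and $N\ge5$ we do not prove blow-up when $\frac43\le\gamma<\frac{2(N-2)}{N-1}$; this restriction enters only in Lemma \ref{inner}. For $\tau=1$ we do not know whether $\gamma_1$ is optimal.
\end{remark}

Theorem \ref{thmA} is proved in Section \ref{secB}. The additional information used there is that the total loss of mass bounds $|\nabla u|^\gamma$ in space and time. Theorem \ref{thmB} requires two constructions. If $\gamma<\frac43$, the gradient term is negligible for a peak of height $H$ and width $H^{-1/2}$, and Section \ref{secI} produces such peaks. If $\gamma\ge\frac43$, the peak has to be wider. In Section \ref{secII} we make its width almost $H^{-1/N}$, which is the most that bounded mass allows.

Throughout, $C$ and $c_0$ are positive constants which may change from line to line, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$, and auxiliary symbols are local to each section.

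\section{A priori estimates at the limiting exponents. Proof of Theorem \ref{thmA}}\label{secB}

We take the local theory from \cite[Lemmas 2.4--2.6]{ILV}.

\begin{lemma}\label{local}
Assume \eqref{data} and \eqref{fg}. Then \eqref{system} has a unique maximal classical solution. It is nonnegative, and if $\TM<\infty$, then $\|u(\cdot,t)\|_{C^{1+\delta}(\Ob)}+\|v(\cdot,t)\|_{C^{1+\delta}(\Ob)}\to\infty$ as $t\nearrow\TM$. If $\sup_{t<\TM}\|u(\cdot,t)\|_p<\infty$ for some $p>\frac N2$, then $u$ is bounded. If in addition $g(z)\le C_g(1+|z|^2)$, then $\TM=\infty$.
\end{lemma}

\subsection{Integral estimates}
If \eqref{fg} holds for some $\gamma\ge\gamma_\tau$, it also holds for $\gamma_\tau$, with a larger $C_4$. In this subsection we therefore let $\gamma=\gamma_\tau\in(1,2)$, and we put $\gamma'=\frac\gamma{\gamma-1}$ and $\gamma^*=\frac{N\gamma}{N-\gamma}$. We fix $T<\TM$, on which no constant will depend, and write
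\[
[\xi]:=\sup_{0<t\le T}\int_{(t-1)_+}^t\xi(s)\,ds .
\]
For nonnegative functions and $\lambda>0$, variation of constants and an integration show that
\begin{equation}\label{ode}
y'+\lambda y+\xi_1\le\xi_2\ \text{ on }(0,T)\quad\Longrightarrow\quad\sup_{(0,T)}y+[\xi_1]\le C(\lambda)\big(y(0)+[\xi_2]\big).
\end{equation}
Integrating the first equation in \eqref{system} and using \eqref{ode} and the Sobolev inequality, we get
\begin{equation}\label{mass}
\sup_{(0,T)}\|u\|_1+\big[\|\nabla u\|_\gamma^\gamma\big]+\big[\|u\|_{\gamma^*}^\gamma\big]\le C .
\end{equation}
For $L\ge0$ let $u_L=(u-L)_+$ and
\[
\eps_L:=\sup_{(0,T)}\|u_L\|_1\quad\text{if }\tau=0,\qquad\qquad\eps_L:=\big[\|u_L\|_{\gamma^*}^\gamma\big]^{1/\gamma}\quad\text{if }\tau=1 .
\]

\begin{lemma}\label{signal}
Let $p\ge1$, $m=p-1+\gamma$, $P=\frac{Nm}{N-\gamma}$ and $\frac1q=(\gamma-1)(\frac1N+\frac1P)$. Then
\[
\Big[\|\nabla v\|_q^{\frac m{\gamma-1}}\Big]\le C(L)+C\,\eps_L^{\frac{m(2-\gamma)}{\gamma-1}}\big[\|u\|_P^m\big]\qquad\text{for all }L\ge0,
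\]
where $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
The bounded source $\min\{u,L\}$ and the datum $\tau v_0$ contribute at most $C(L)$ to $\|\nabla v\|_q$.

Let $\tau=0$. Then $\frac\gamma N=2-\gamma$, so that $\frac1l:=\frac1q+\frac1N=\frac{\gamma-1}P+2-\gamma<1$. Elliptic regularity, the embedding $W^{1,l}\subset L^q$ and H\"older's inequality give
\[
\|\nabla v\|_q\le C(L)+C\|u_L\|_l\le C(L)+C\|u\|_P^{\gamma-1}\|u_L\|_1^{2-\gamma},
\]
which implies the claim.

Let $\tau=1$. Then $\frac{2-\gamma}\gamma=\frac2{N+2}$. With $\frac1l:=\frac{\gamma-1}P+\frac{2-\gamma}{\gamma^*}$ we have $\frac1l-\frac1q=\frac2{N+2}-\frac1N\ge0$ and $\frac12+\frac N2(\frac1l-\frac1q)=\frac N{N+2}$. The $L^l$--$L^q$ gradient estimate for the Neumann heat semigroup \cite[Lemma 1.3]{W10} yields
\[
\|\nabla v(t)\|_q\le C(L)+C\int_0^t\big(1+(t-s)^{-\frac N{N+2}}\big)e^{-(t-s)}\|u(s)\|_P^{\gamma-1}\|u_L(s)\|_{\gamma^*}^{2-\gamma}\,ds .
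\]
Let $\frac1\rho=\frac{\gamma-1}m+\frac2{N+2}\le\frac1\gamma$. On each time interval of length at most one, the product of the two norms under the integral is bounded in $L^\rho$ by $[\|u\|_P^m]^{(\gamma-1)/m}\eps_L^{2-\gamma}$. By the Hardy--Littlewood--Sobolev inequality, convolution with $|t|^{-N/(N+2)}$ maps $L^\rho(\R)$ into $L^{m/(\gamma-1)}(\R)$. The exponential factor allows us to sum over the unit intervals.
\end{proof}

The next step gains smallness from an entropy bound, an idea familiar from planar problems \cite{BHN}.

\begin{lemma}\label{equi}
We have $\eps_L\to0$ as $L\to\infty$, uniformly in $T<\TM$.
\end{lemma}

\begin{proof}
For $p=1$ we have $m=\gamma$, $P=\gamma^*$ and $q=\gamma'$. Hence Lemma \ref{signal} with $L=0$ and \eqref{mass} give $[\|\nabla v\|_{\gamma'}^{\gamma'}]\le C$. Let $y=\io((1+u)\log(1+u)-u)$. Testing the first equation with $\log(1+u)$, we obtain
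\[
y'+\frac{C_2}2y+C_3\io\log(1+u)|\nabla u|^\gamma\le\chi\io|\nabla u||\nabla v|+C\le\chi\|\nabla u\|_\gamma^\gamma+\chi\|\nabla v\|_{\gamma'}^{\gamma'}+C .
\]
By \eqref{ode} and \eqref{mass}, $\sup\|u_L\|_1+[\|\nabla u_L\|_\gamma^\gamma]\le C/\log(1+L)$. The Sobolev inequality concludes the proof.
\end{proof}

\begin{lemma}\label{bounded}
If \eqref{data} and \eqref{fg} hold with $\gamma\ge\gamma_\tau$, then $u$, $v$ and $\nabla v$ are bounded in $\Omega\times(0,\TM)$.
\end{lemma}

\begin{proof}
Let $p=N$ and let $m,P,q$ be as in Lemma \ref{signal}. We test with $u^{p-1}$, drop the diffusion term and apply Young's inequality to $u^{p-1}|\nabla u||\nabla v|$. Since $\frac{p-1}P+\frac{\gamma'}q=1$, this gives
\[
\frac d{dt}\io u^p+C_2\io u^p+C_3\io u^{p-1}|\nabla u|^\gamma\le C\io u^{p-1}|\nabla v|^{\gamma'}+C\le C\|u\|_P^{m-\gamma}\|\nabla v\|_q^{\gamma'}+C .
\]
The Sobolev inequality for $u^{m/\gamma}$ and the mass bound show that $\|u\|_P^m\le C\io u^{p-1}|\nabla u|^\gamma+C$. By Young's inequality,
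\[
\frac d{dt}\io u^p+C_2\io u^p+c_0\|u\|_P^m\le C\|\nabla v\|_q^{\frac m{\gamma-1}}+C .
\]
Now \eqref{ode} and Lemma \ref{signal} yield
\[
\sup_{(0,T)}\io u^p+\big[\|u\|_P^m\big]\le C(L)+C\eps_L^{\frac{m(2-\gamma)}{\gamma-1}}\big[\|u\|_P^m\big].
\]
The last term is finite, and by Lemma \ref{equi} it can be absorbed for a large $L$ independent of $T$. Thus $u$ is bounded by Lemma \ref{local}, and the second equation gives the bounds for $v$ and $\nabla v$.
\end{proof}

\subsection{Superquadratic exponents and conclusion}

\begin{proof}[Proof of Theorem \ref{thmA}]
The prototype satisfies \eqref{fg}. By Lemmas \ref{local} and \ref{bounded}, it only remains to show that $\TM=\infty$ for \eqref{proto} with $\gamma>2$. We use Bernstein's method. Suppose that $\TM<\infty$, let $t_0=\TM/2<T<\TM$, and put $G=1+\max_{\Ob\times[0,T]}|\nabla u|$.

As $u$ is bounded, $\Delta v\in L^p(\Omega\times(0,\TM))$ for all $p<\infty$. Thus $u_t-\Delta u$ is bounded by $CG^\gamma$ in $L^p(\Omega\times(0,T))$. Linear theory \cite[Ch.~IV]{LSU} bounds $u$ by $CG^\gamma$ in $C^{1+\delta,\frac{1+\delta}2}(\Ob\times[\frac{t_0}2,T])$, and then $v(\cdot,t)$ by $CG^\gamma$ in $C^3(\Ob)$ for $t\in[t_0,T]$. Hence $G\to\infty$ as $T\nearrow\TM$, by Lemma \ref{local}. Since $\nabla v$ is bounded, interpolation gives $|D^2v|\le CG^{\gamma/2}$. With $\cL=\partial_t-\Delta+(\chi\nabla v+c\gamma|\nabla u|^{\gamma-2}\nabla u)\cdot\nabla$ we therefore have
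\[
\cL u\ge c(\gamma-1)|\nabla u|^\gamma-CG^{\gamma/2},\qquad\cL|\nabla u|^2\le-2|D^2u|^2+CG^{\gamma+1}\qquad\text{in }\Omega\times[t_0,T].
\]
The Neumann condition implies $\partial_\nu|\nabla u|^2\le C_\Omega|\nabla u|^2$. Fix a smooth $\phi\colon\Ob\to[1,2]$ with $\partial_\nu\phi<-2C_\Omega$, and consider a maximum point of $Z=\phi|\nabla u|^2-G^{3/2}u$ in $\Ob\times[t_0,T]$. If $G$ is large, then $|\nabla u|\ge G/2$ at this point. So it lies neither at time $t_0$ nor on $\partial\Omega$, where $\partial_\nu Z<0$ would hold. Consequently $0\le\cL Z\le CG^{\gamma+1}-c_0G^{\gamma+3/2}$ there, which is false for large $G$.
\end{proof}

\section{Narrow peaks. Proof of Theorem \ref{thmB} for $\gamma<\frac43$}\label{secI}

\subsection{The radial problem}\label{radial}
This subsection is also used in Section \ref{secII}. Let $\tau=0$, $\Omega=B_R(0)$, and let $f,g$ be as in \eqref{proto} with $\beta<2$. Passing to $(\chi u,\chi v)$, which only changes $a,b,c$, we assume that $\chi=1$. Our data $u_0$ will be smooth, radial, constant near $\partial\Omega$, and of uniformly bounded mass. The solutions are radial, and by Schauder theory $u\in C^{2+\frac34,1+\frac38}_{loc}(\Ob\times[0,\TM))$. For $r=|x|$ we put
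\[
\av\xi(r):=r^{-N}\int_0^r\xi(\rho)\rho^{N-1}d\rho,\qquad w:=\av u,\qquad W:=\av{u-v}=-\frac{v_r}r .
\]
The first equation reads
\begin{equation}\label{ueq}
u_t=\Delta u+rWu_r+u(u-v)+f(u)-c|u_r|^\gamma .
\end{equation}
Since $\io v=\io u\le C$, we have $|v_r|\le Cr^{1-N}$, and hence
\begin{equation}\label{vbound}
v(R,t)\le C,\qquad\text{and}\qquad v(r,t)\le Cr^{2-N}\quad\text{if }N\ge3 .
\end{equation}

\subsection{An auxiliary function and two barriers}
Let $1\le\gamma<\frac43$ and $\kappa:=\min\{2-\beta,\,2-\frac{3\gamma}2,\,\frac12\}>0$. For a positive solution we define
\[
D:=r\partial_r,\qquad\omega:=r^2w,\qquad J:=r^2u-N\omega+\frac{\omega^2}2,\qquad j:=\frac J{\omega^2}=\frac12+\frac{w_r}{rw^2}.
\]
The function $J$ vanishes for $w=4/(\mathrm{const}+r^2)$. For the system $u_t=\Delta u-\nabla\cdot(u\nabla v)$, $0=\Delta v+u$, these profiles are the steady states if $N=2$ and form the explicit self-similar solution of \cite{BCKSV} if $N\ge3$. Note that $j$ is continuous up to $r=0$, with $j(r,t)=j(0,t)+O(r^{3/4})$.

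We write \eqref{ueq} as
\[
u_t=\Delta u+\nabla\cdot(uwx)+h,\qquad h:=-r\av vu_r-uv+f(u)-c|u_r|^\gamma .
\]
Let $G:=D\omega$. Then $G=G_0(\omega)+j\omega^2$, where $G_0(\omega):=2\omega-\frac{\omega^2}2$. Integration over $B_r$ gives
\begin{equation}\label{omega}
\begin{split}
r^2\omega_t&=D^2\omega+(N-4+\omega)G+(N-2)\omega(\omega-2)+r^4\av h\\
&=DJ+(N-2)\big(J+\tfrac12\omega^2\big)+r^4\av h .
\end{split}
\end{equation}
From $J=D\omega-G_0(\omega)$ we get $r^2J_t=(D+\omega-4)(r^2\omega_t)$ and $(D+\omega-4)\frac{\omega^2}2=\omega J$. Therefore
\begin{equation}\label{Jeq}
\cP J=r^4\big(h-N\av h+\omega\av h\big),\qquad\cP:=r^2\partial_t-D^2-(N-6+\omega)D-2(N-2)(\omega-2).
\end{equation}
A Taylor expansion at the origin shows that $\Lambda(t):=u(0,t)$ satisfies
\begin{equation}\label{Lambda}
\Lambda'=\Big(\frac{N-2}{2N}+\frac{N+2}N\,j(0,t)\Big)\Lambda^2+h(0,t).
\end{equation}
So we have to keep $|j|$ small if $N\ge3$, and to bound $j$ from below by a positive function if $N=2$.

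\begin{lemma}\label{profiles}
There are $\delta\in(0,\frac\kappa2)$, $\eta_0\in(0,\frac1{12})$, $c_\pm>0$ and smooth positive functions $\psi_\pm$ on $(0,4+\eta_0]$ such that $\frac34\le\psi_+/\omega^2\le\frac54$,
\begin{equation}\label{cusp}
\psi_+=\omega^2\big(1-c_+\omega^{1/4}+O(\omega^{1/2})\big),\qquad\psi_-=\omega^{2-\delta}\big(1+c_-\omega^{1/4}+O(\omega^{1/2})\big)\qquad\text{as }\omega\to0,
\end{equation}
and such that $\Psi_+:=\psi_+(\omega)$ and, if $N=2$, also $\Psi_-:=r^{2\delta}\psi_-(\omega)$ satisfy
\[
\pm\frac{\cP\Psi_\pm}{\Psi_\pm}\ge c_0\,\omega^{1/4}\mathbf 1_{\{\omega\le3\}}-Cr^2\frac{|\av h|}w\qquad\text{wherever }|j|\le\eta_0\text{ and }0<\omega\le4+\eta_0 .
\]
\end{lemma}

\begin{proof}
We choose a small $\eps>0$ and then a much smaller $\eta_0$. Let $\psi=\psi_+:=\omega^2+\eps(\omega^3-\omega^{9/4})$. By \eqref{omega},
\[
\cP\Psi_+-r^4\av h\psi'=G(2\psi'-G\psi'')+(N-2)(\omega-2)(\omega\psi'-2\psi),
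\]
where
\[
2\psi'-G\psi''=\tfrac98\eps\omega^{5/4}+(1+O(\eps+\eta_0))\omega^2,\qquad\omega\psi'-2\psi=\eps\big(\omega^3-\tfrac14\omega^{9/4}\big).
\]
If $\omega\le3$, then $G\ge\frac\omega4$, and the sum is at least $\frac\eps4\omega^{9/4}+\frac18\omega^3-C\eps\omega^3\ge\frac\eps4\omega^{9/4}$. If $\omega>3$, the sum is nonnegative. Indeed, for $N=2$ we have $G=r^2u\ge0$, while for $N\ge3$ the first summand is at least $-C\eta_0$ and the second is at least $\eps$.

Now let $N=2$. On $(0,4+\eps]$ we define
\[
\vartheta(\omega):=\frac1{1-\frac\omega4+\eps\omega^{1/4}},\qquad\mu(\omega):=\frac{\omega^2}{\int_0^\omega\xi\vartheta(\xi)\,d\xi},\qquad\delta:=\mu(4).
\]
Since $\int_0^4\frac{\xi\,d\xi}{4-\xi}=\infty$, we have $\delta<\frac\kappa2$ for small $\eps$. Let $\psi=\psi_-$ solve $G_0\psi'=2(\mu-\delta)\psi$. This equation is regular at $\omega=4$. As $\mu=2+\frac{16}9\eps\omega^{1/4}+O(\omega^{1/2})$, a suitably normalized solution satisfies \eqref{cusp} and $|\omega\psi'|+|\omega^2\psi''|\le C\psi$. By \eqref{omega},
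\[
r^{-2\delta}\cP\Psi_--r^4\av h\psi'=(2-4\delta)G\psi'-G^2\psi''-\big(4\delta^2+2\delta(\omega-4)\big)\psi .
\]
Replacing $G$ by $G_0$ changes the right-hand side by $O(\eta_0\omega\psi)$ and turns it into
\[
\big(2(4-\omega)\mu-2G_0\mu'-4\mu^2\big)\psi=-4\mu^2\big(1-(1-\tfrac\omega4)\vartheta\big)\psi=-4\eps\mu^2\vartheta\,\omega^{1/4}\psi .
\]
The claim follows for small $\eta_0$. For $N\ge3$ we keep the same $\delta$ and $\psi_-$.
\end{proof}

\subsection{Construction of the exploding solution}

\begin{proof}[Proof of Theorem \ref{thmB} for $\gamma<\frac43$]
We choose, in this order, a small $\eta>0$, a small $\eta_1>0$, two functions $\iota$ and $\zeta$, and a large $\Lambda_0$. Constants do not depend on $\Lambda_0$.

\emph{Step 1: Data and barriers.} Let $w_0=(\frac N{\Lambda_0}+\frac{1-\eta}4r^2)^{-1}$ and $\tilde u_0=Nw_0+rw_0'>0$. For this function, $j\equiv\frac\eta2$. We put $u_0(r)=\tilde u_0(\iota(r))$, where $\iota\colon[0,R]\to[0,R]$ is smooth, nondecreasing, constant near $R$, and equal to $r$ outside a neighbourhood of $R$. We take this neighbourhood so small that $\frac\eta4\le j(\cdot,0)\le\frac{2\eta}3$ for all $\Lambda_0\ge1$. Let $\zeta\colon[0,R]\to[1,2]$ be smooth, with $\zeta=1$ on $[0,\frac R2]$ and $\zeta'(R)$ large. We set
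\[
E(t):=\int_0^t\Lambda^{1-\frac\kappa2},\qquad\Phi_+:=\eta e^E\zeta\Psi_+,\qquad
\Phi_-:=\begin{cases}\eta_1e^{-E}\zeta^{-1}\Psi_-&\text{if }N=2,\\-\Phi_+&\text{if }N\ge3.\end{cases}
\]
The quotients $\Phi_\pm/\omega^2$ are continuous up to $r=0$, and $\Psi_-/\omega^2$ is comparable to $w^{-\delta}$. If $\eta_1$ is small, the inequalities
\begin{equation}\label{bootI}
\frac{\Phi_-}{\omega^2}<j<\frac{\Phi_+}{\omega^2}\ \text{ and }\ \omega<4+\eta_0\ \text{ on }[0,R],\qquad E<1,\qquad\Lambda>\frac{\Lambda_0}2
\end{equation}
hold at $t=0$. Let $[0,t_1)\subset[0,\TM)$ be the maximal interval on which they hold.

\emph{Step 2: Shape and growth.} On $[0,t_1)$ we have $|j|\le7\eta\le\eta_0$. Since $(1/w)_r=r(\frac12-j)$,
\begin{equation}\label{shape}
\frac1w=\frac N\Lambda+\Big(\frac14+O(\eta)\Big)r^2,\qquad u\le Nw\le\Lambda,\qquad\omega\le4+\frac{\eta_0}2 .
\end{equation}
In particular $w\ge c_0$, and $w\ge c_0\Lambda$ wherever $\omega\le3$. From $-v_r\le rw$ and \eqref{vbound} we get $v+\av v\le Cw^{1/4}$, so that $|h(0,t)|\le C\Lambda^{2-\kappa}$. Moreover $j(0,t)\ge c_0\Lambda^{-\delta}$ if $N=2$. Hence \eqref{Lambda} gives, in all dimensions and for large $\Lambda_0$,
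\begin{equation}\label{growth}
\Lambda'\ge c_0\Lambda^{2-\delta},\qquad\text{and thus}\qquad E\le C\int_{\Lambda_0}^\infty\Lambda^{\delta-\frac\kappa2-1}d\Lambda\le\frac12 .
\end{equation}

\emph{Step 3: The perturbation.} Fix $(x_0,t_0)$ with $t_0<t_1$ and let $\ell^2=\Lambda(t_0)^{-1}+|x_0|^2$. Consider $\tilde u(y,s)=\ell^2u(x_0+\ell y,t_0+\ell^2s)$ on the part of $B_{1/2}\times(-1,0]$ where it is defined. As $\Lambda$ increases and $\gamma<\frac43$, Step 2 shows that
\[
|\tilde u|\le C,\qquad|\tilde u_s-\Delta\tilde u|\le C(1+|\nabla\tilde u|^{4/3}).
\]
The rescaled initial data are bounded in $C^2$, and the Neumann boundary can only be met if $\ell\ge\frac R2$. The usual local estimates for bounded solutions of equations with subquadratic gradient growth \cite[Chs.~IV, V]{LSU} therefore bound $\tilde u(\cdot,0)$ in $C^{3/2}$ on $B_{1/4}$. Together with $u_r(0,t)=0$, this gives
\[
|u_r|\le Cw^{3/2}\omega^{1/4}.
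\]
It follows that $|h|\le Cw^{2-\kappa}$, and that $|h(r,t)-h(0,t)|\le C\Lambda^{2-\kappa}\omega^{1/4}$ where $\omega\le3$. By \eqref{shape} and $\kappa<1$, we have $\av{w^{2-\kappa}}\le r^{-2}\int_0^rw^{2-\kappa}\rho\,d\rho\le C\Lambda^{1-\kappa}w$. In view of \eqref{Jeq},
\begin{equation}\label{pert}
|\av h|\le C\Lambda^{1-\kappa}w,\qquad|\cP J|\le Cr^2\Lambda^{1-\kappa}\omega^{5/4}.
\end{equation}

\emph{Step 4: No contact.} Suppose that $t_1<\TM$. By Step 2, $j=\Phi_\pm/\omega^2$ holds at some point $(r,t_1)$ for one of the two signs.

We cannot have $r=0$. Indeed, by \eqref{cusp} the function $\pm(\Phi_\pm/\omega^2-j)$ would then be at most $-c_0\sqrt r+O(r^{3/4})$, and so negative, for small $r>0$.

At $r=R$ we have $\omega\ge3$, and $DJ=2r^2u+(\omega-N)G$ is bounded independently of $\zeta$. If $\zeta'(R)$ is large, then $\pm D(\Phi_\pm-J)>0$ there, which excludes $r=R$.

Hence $0<r<R$, and so $\pm\cP\Phi_\pm\le|\cP J|$ at $(r,t_1)$. The derivatives of $\zeta$ contribute at most $Cr^2|\Phi_\pm|$ to $\cP\Phi_\pm$, and $|\Phi_\pm|\ge c_0\Lambda^{-\delta}\omega^2$. For large $\Lambda_0$, Lemma \ref{profiles} and \eqref{pert} thus give
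\[
c_0\Lambda^{-\delta}\omega^2\big(r^2\Lambda^{1-\frac\kappa2}+\omega^{1/4}\mathbf 1_{\{\omega\le3\}}\big)\le\pm\cP\Phi_\pm\le Cr^2\Lambda^{1-\kappa}\omega^{5/4}.
\]
If $\omega>3$, this is impossible because $\delta<\frac\kappa2$. If $\omega\le3$, then $r^2\Lambda\le C\omega$, so the right-hand side is at most $C\Lambda^{-\kappa}\omega^{9/4}$, which is again impossible.

Therefore $t_1=\TM$, and \eqref{growth} forces $\TM<\infty$. By Lemma \ref{local}, $u$ is unbounded.
\end{proof}

\section{Wide peaks. Proofs of Theorem \ref{thmB} for $\gamma\ge\frac43$ and of Corollary \ref{cor}}\label{secII}

We keep the setting of \S\ref{radial} and assume that
\[
N\ge3,\qquad\max\Big\{\frac43,\frac{2(N-2)}{N-1}\Big\}\le\gamma<\frac{2N}{N+1}.
\]
We look for a solution which equals $(T-t)^{-1}$ to high order near a shrinking sphere. The use of very flat profiles, for which diffusion is a perturbation, is borrowed from \cite{LWZ}. The finitely many unstable modes are handled by topological shooting, as in \cite{BK,MZ}. Unlike in \cite{LWZ}, the flat point lies away from the origin, because $|\nabla u|^\gamma$ is not smooth where $\nabla u=0$. On the sphere, the term $-uv$ in \eqref{ueq} will produce a small slope which does not vanish.

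\subsection{Moving variables and initial data}
For a small $T>0$ and an odd integer $k\ge11$ let
\[
\theta:=T-t,\qquad s:=-\log\theta,\qquad s_0:=-\log T,\qquad\sigma:=\frac1N\Big(1+\frac1k\Big),\qquad d:=\theta^{\frac{2\sigma}{k-1}}.
\]
Note that $(k-1)\gamma\ge k+2$. Since $N\ge3$, $\beta<2$ and $\gamma(1+\frac1N)<2$, we can fix $k$ so large that
\begin{equation}\label{k}
\max\big\{\theta^{1-2\sigma},\ \theta^{1-(N-2)\sigma},\ \theta^{2-\beta},\ \theta^{2-\gamma(1+\sigma)}\big\}\le d^4\qquad\text{for }0<\theta<1 .
\end{equation}
Let $r_*(t)$ solve $r_*'=v_r(r_*,t)$ with $r_*(0)^N=6NT^{N\sigma}$, and put
\[
\varrho:=\frac r{\theta^\sigma},\qquad S:=\frac{r_*^N}{N\theta^{N\sigma}},\qquad z:=\frac{\varrho^N}N-S,\qquad U:=\theta u,\qquad V:=\theta v,\qquad\vp:=1-U .
\]
We regard $U,V,\vp$ as functions of $(z,s)$ and write $\vp_j=\partial_z^j\vp$. With $M(z,s):=\int_{-S}^z(U-V)$, the second equation gives
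\begin{equation}\label{SV}
\frac{dS}{ds}=\Big(1+\frac1k\Big)S-M(0,s),\qquad S(s_0)=6,\qquad V_z=-d^{k-1}\varrho^{2-2N}M,
\end{equation}
and \eqref{ueq} becomes
\begin{equation}\label{phieq}
\vp_s+B\vp_1=(\lambda\vp_1)_z+\vp-\vp^2+UV-F+\mu|\vp_1|^\gamma,
\end{equation}
where
\[
B:=\frac zk+\int_0^z(\vp+V),\quad\lambda:=\theta^{1-2\sigma}\varrho^{2N-2},\quad\mu:=c\,\theta^{2-\gamma(1+\sigma)}\varrho^{(N-1)\gamma},\quad F:=\theta^2f(U/\theta).
\]
By Schauder theory, $u_r$ is of class $C^{2,1}$ for $0<r<R$ and $t>0$, and $u$ is smooth wherever $u>0$ and $u_r\ne0$. Let $q_j(s):=\vp_j(0,s)/j!$ and $\mathbf q:=(q_0,\dots,q_{k-1})$. For $A>1$ we define the box
\[
\cB(s):=\big\{\mathbf q:\ |q_0|\le d,\quad A^{-1}d^{k-1}\le q_1\le Ad^{k-1},\quad|q_j|\le d^{k-j+\frac12}\ \text{ for }2\le j\le k-1\big\}.
\]

We choose a small $\eta>0$ depending on $k$, then a large $A$, and finally a small $T$. Constants $C_k$ depend only on $k$. No constant depends on $T$, on $s$ or on the parameter $\mathbf p$ below, and $o(1)$ denotes quantities which tend to zero uniformly as $T\to0$.

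Fix a function $U_*(\varrho)\ge0$ which is nonincreasing, compactly supported and smooth as a radial function on $\R^N$. With $z=\varrho^N/N-6$, we require that $U_*=1-\eta z^k$ for $|z|\le4$ and that $U_*'\le-c_0\varrho$ for $z\le-1$. Fix also $\zeta\in C_c^\infty((-4,4))$ with $\zeta=1$ on $[-3,3]$. For $\mathbf p\in\cB(s_0)$ we take
\begin{equation}\label{dataII}
u_0:=\frac1T\Big(U_*(\varrho)-\zeta(z)\sum_{j=0}^{k-1}p_jz^j\Big).
\end{equation}
These data are nonnegative, have mass $O(T^{1/k})$, and satisfy $\mathbf q(s_0)=\mathbf p$ and $q_k(s_0)=\eta$.

In Lemmas \ref{inner}--\ref{improve} we work on an interval $[s_0,s_1]$ on which the solution exists and
\begin{equation}\label{H}
\mathbf q\in\cB(s),\qquad|q_k-\eta|\le\frac\eta4,\qquad|\vp_{k+1}|,|\vp_{k+2}|\le\eta\ \text{ for }|z|\le1,\qquad S\ge4,\qquad r_*\le\frac R2 .
\end{equation}
Since $k$ is odd, Taylor's formula then shows, for small $T$ and $|z|\le1$, that
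\begin{gather}
|\vp_j|\le C_k\eta\quad(0\le j\le k+2),\qquad\frac\eta2\le\pm\vp(\pm1,s)\le2\eta,\qquad\vp_1(\pm1,s)\ge\eta,\label{T1}\\
\vp_1\ge c_0(d+|z|)^{k-1},\qquad|\vp_j|\le C(d+|z|)^{k-j}\quad(1\le j\le k+2).\label{T2}
\end{gather}

\subsection{Estimates away from the sphere}
The constants in the next two lemmas do not depend on $A$, because \eqref{T2} is not used. The first lemma rests on an auxiliary function of Friedman--McLeod type \cite{FM}; see \cite{SW} for this technique in the Keller--Segel system.

\begin{lemma}\label{inner}
In the region $\Sigma:=\{z\le-1\}$ we have $ru^\sigma\le C$.
\end{lemma}

\begin{proof}
Let $P=-u_r$ and write $g(P)=c|P|^\gamma$. Differentiating \eqref{ueq} and using $(rW)_r=u-v-(N-1)W$, we get
\[
P_t=P_{rr}+\tfrac{N-1}rP_r-\tfrac{N-1}{r^2}P+(rW+g'(P))P_r+\big(3u-2v+f'(u)-(N-1)W\big)P-ruW .
\]
Let $\pi=\pi(r,u)$ be smooth and $Y=P-\pi(r,u)$. At a point where $Y=Y_r=0$ we find $Y_t-Y_{rr}=\cN[\pi]$, where
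\begin{align*}
\cN[\pi]:={}&\Big(\pi_{rr}+\tfrac{N-1}r\pi_r-\tfrac{N-1}{r^2}\pi\Big)+u(3\pi-u\pi_u)+v(u\pi_u-2\pi)\\
&+W\big(r\pi_r-(N-1)\pi-ru\big)+g'(\pi)\pi_r+\mathcal R,\\
\mathcal R:={}&\pi^2\pi_{uu}-2\pi\pi_{ru}+f'(u)\pi-f(u)\pi_u-(\gamma-1)g(\pi)\pi_u .
\end{align*}

\emph{Step 1: The barrier.} Let $\sigma_1=(1+\frac1{2k})/(N-2)$. If $N\le4$, let $\Theta\equiv-2$. If $N\ge5$, let $\Theta\colon[0,\infty)\to[-2,1]$ be smooth with $\Theta=1$ on $[0,1]$ and $\Theta=-2$ on $[2,\infty)$. We take
\[
\pi=\pi_1+\pi_2,\qquad\pi_1:=\eps r^{N-1}u^{2+\frac1k},\qquad\pi_2:=ru\big(\Theta(ru^{\sigma_1})+\sqrt r\big).
\]
Note that
\[
\theta^{1+\sigma}P=\varrho^{N-1}\vp_1,\qquad\theta^{1+\sigma}\pi\le\eps\varrho^{N-1}U^{2+\frac1k}+C\theta^{2\sigma}\varrho U .
\]
We fix $\eps>0$ small, depending on $\eta$ and $U_*$. Then $Y/r>0$ holds in $\Sigma$ at $t=0$ by \eqref{dataII}, and on $z=-1$ by \eqref{T1}. We claim that $Y/r>0$ throughout $\Sigma$.

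\emph{Step 2: Consequences of $Y\ge0$.} As long as $Y\ge0$ in $\Sigma$, the function $\hat u=ue^{-r^2}$ satisfies $-\hat u_r\ge\eps r^{N-1}\hat u^{1+N\sigma}$ there. Integration from $0$ to $r$ gives $ru^\sigma\le C$, so the lemma follows from the claim.

In particular, the outer radius $r_-$ of $\Sigma$ is at most $C\theta^\sigma$. As $\hat u$ decreases in $r$, we have $u\ge\frac1{2\theta}$ in $\Sigma$ and $w(\rho)\le2w(r)$ for $r\le\rho\le r_-$. By $-v_r\le rw$, \eqref{vbound} and \eqref{k},
\[
v\le\frac{Cd^4}\theta+r_-^2w,\qquad N\av v-v=-r^{-N}\int_0^r\rho^Nv_r\,d\rho\le r^2w .
\]
Hence $v=o(1)w$ and $W=(1+o(1))w>0$ in $\Sigma$.

For $N\ge5$ we need one more fact. Let $\sigma_2=\frac2\gamma-1$. Our assumption on $\gamma$ means that $\sigma_2\le\frac1{N-2}<\sigma_1$. For $\bar\pi=Lu^{2/\gamma}$, the terms in $\cN[\bar\pi]$ which contain $v$ or $W$ are nonpositive. So
\[
\cN[\bar\pi]\le\bar\pi\Big(CL^2u^{2\sigma_2}+4u-\tfrac{2(\gamma-1)}\gamma cL^\gamma u\Big)<0
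\]
if $L$ is large and $T$ is small. We have $P<\bar\pi$ at $r=0$. The same holds at $t=0$ and on $z=-1$, where $P\le C\theta^{-1-\sigma}=o(1)\theta^{-2/\gamma}$. Thus $P<\bar\pi$ in $\Sigma$, that is, $(u^{-\sigma_2})_r\le\sigma_2L$. If $ru^{\sigma_1}\le2$ at some point, then $ru^{\sigma_2}=o(1)$ there, and so $u=(1+o(1))u(r,t)$ on $B_r$. We conclude that
\begin{equation}\label{flat}
W=\big(\tfrac1N+o(1)\big)u\quad\text{and}\quad v=o(1)u\qquad\text{if }N\ge5\text{ and }ru^{\sigma_1}\le2 .
\end{equation}

\emph{Step 3: No contact.} Suppose that $Y/r$ has a first zero. Near the origin, $Y/r=\mathrm{const}-u(0,t)\sqrt r+O(r^{3/4})$, so this zero is not at $r=0$. Hence $\cN[\pi]\le0$ there. We show that, on the contrary, $\cN[\pi]>0$.

Let $\cG:=\pi_1(u+r^{-2})$. The contribution of $\pi_1$ to the terms of $\cN[\pi]$ other than $g'(\pi)\pi_r+\mathcal R$ is
\[
\frac{2(N-1)(N-2)}{r^2}\pi_1+\Big(1-\frac1k\Big)u\pi_1+\frac vk\pi_1\ge\frac12\cG .
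\]
From $ru^\sigma\le C$ we get $\pi_1+ru\le Cru^{1+2\sigma}\le Cu^{1+\sigma}$. Therefore
\[
|\mathcal R|\le C\big(u^{2\sigma}+u^{\beta-1}+u^{\gamma(1+\sigma)-1}\big)(\pi_1+ru)=o(1)(\cG+ru^2).
\]
Moreover,
\begin{equation}\label{dom}
ru^2=o(1)\frac{\pi_1}{r^2}\quad\text{if }N\le4,\qquad\qquad ru\le\eps^{-1}u^{-\frac1{2k}}\pi_1=o(1)\pi_1\quad\text{if }ru^{\sigma_1}\ge1 .
\end{equation}
There are three cases.

(a) Let $N\le4$ or $ru^{\sigma_1}\ge2$, so that $\pi_2=-ru(2-\sqrt r)$. The contributions of $\pi_2$ to the first bracket and to the term with $v$ are nonnegative. The term with $W$ equals $ruW(2N-5-(N-\frac52)\sqrt r)\ge0$. The remaining linear term $2u\pi_2$ is $o(1)\cG$ by \eqref{dom}. Since $r\pi_r\ge\pi$, the product $g'(\pi)\pi_r$ can only be negative if $\pi<0<\pi_r$. In that case, by Young's inequality,
\[
|g'(\pi)\pi_r|\le C(ru)^{\gamma-1}\frac{\pi_1}r\le Cu^{\frac\gamma2-1}\cG=o(1)\cG .
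\]
Altogether, $\cN[\pi]\ge(\frac12-o(1))\cG$.

(b) Let $N\ge5$ and $1<ru^{\sigma_1}<2$. By \eqref{dom}, $\pi>0$ and $\pi_r>0$. By \eqref{flat} and \eqref{dom}, the linear terms in $\pi_2$ and the term $ruW$ are $O(\frac ur+ru^2)=o(1)\cG$. Again $\cN[\pi]\ge(\frac12-o(1))\cG$.

(c) Let $N\ge5$ and $ru^{\sigma_1}\le1$, so that $\pi_2=ru(1+\sqrt r)$. Then $\pi>0$ and $\pi_r>0$, and $\pi_2$ contributes positively to the first bracket. By \eqref{flat},
\[
\cN[\pi]\ge\big(\tfrac12-o(1)\big)\cG+\big(2-\tfrac{N-1}N-o(1)\big)ru^2>0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{outflow}
We have $4<S\le C$, $r_*<\frac R2$ and $C^{-1}d^{k-1}\le-V_z(0,s)\le Cd^{k-1}$. Moreover,
\[
|\vp|\le1,\qquad0\le V\le Cd^4,\qquad|M|\le C,\qquad\frac{z^2}{2k}\le zB\le Cz^2\qquad\text{for }|z|\le2 .
\]
\end{lemma}

\begin{proof}
Lemma \ref{inner} says that
\begin{equation}\label{Ubound}
U\le C(S+z)^{-\frac k{k+1}}\qquad\text{for }-S<z\le-1 .
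\end{equation}
At $z=-1$ this gives $S\le C$, and so $r_*=o(1)$. By \eqref{vbound} and \eqref{k}, $V\le Cd^4(S+z)^{\frac2N-1}$. With \eqref{T1} we obtain $\frac12\le M(0,s)\le C$, and \eqref{SV} gives the bounds for $V_z(0,s)$.

For small $T$, the function $(1-\frac\eta4)/\theta$ is a strict supersolution of \eqref{ueq}. It lies above $u$ on $z=1$, and also for $z\ge1$ at $t=0$. Hence $U\le1$ for $z\ge1$.

On $(-4,-1]$ let $\phi(z)=4\eta|z|^{4k}(4+z)^{-1/2}$. We claim that, for a small constant $\xi>0$,
\[
U<1+\phi\ \text{ on }(-4,-1]\qquad\text{and}\qquad S>4+\xi .
\]
Both inequalities hold at $s_0$, and the first holds at $z=-1$ by \eqref{T1}. Consider the first time at which one of them fails. If $S=4+\xi$, then by \eqref{Ubound}
\[
M(0,s)\le4+C_k\eta+C\xi^{\frac1{k+1}}<4\Big(1+\frac1k\Big),
\]
provided $\eta$ and then $\xi$ are small. So $dS/ds>0$, which is impossible. Otherwise $U=1+\phi$ at some $z\in(-4,-1)$. By \eqref{Ubound} and $S\ge4+\xi$, we have $4+z\ge c_0$, so $\phi$, $\phi'$ and $\phi''$ are bounded at this point. For small $\eta$ we also have $B\le\frac zk+C_k\eta\le\frac z{2k}$ and $\phi\le\frac1{4k(4+z)}$. Then \eqref{phieq} gives the contradiction
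\[
0\le U_s\le-B\phi'+\phi+\phi^2+o(1)\le-\phi\Big(2+\frac1{4k(4+z)}\Big)+\phi+\phi^2+o(1)\le-\phi+o(1)<0 .
\]
This proves the claim. In particular $-C_k\eta\le\vp\le1$ for $|z|\le2$, and the remaining assertions follow.
\end{proof}

\subsection{Estimates near the sphere}
For $|z|\le2$, the variable $\varrho$ now stays between two positive constants. By \eqref{k}, the functions $\lambda$, $\mu$ and their $z$-derivatives are $O(d^4)$. The same holds for $F$ and $\partial_UF$, and, where $U\ge\frac12$, for the higher derivatives of $F$ with respect to $U$. By \eqref{SV}, $\partial_z^iV=O(d^{k-1})$ for $1\le i\le j+2$ wherever $\vp_0,\dots,\vp_j$ are bounded. We put
\[
\cL:=\partial_s-\lambda\partial_z^2+\tilde B\partial_z,\qquad\tilde B:=B-\gamma\mu|\vp_1|^{\gamma-2}\vp_1 .
\]
Since $B$ points outwards, the regularity in \eqref{H} is carried a little beyond $|z|=1$.

\begin{lemma}\label{collar}
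There is $h\in(0,1)$, independent of $T$, such that $U\ge\frac12$, $\vp_1\ge\frac\eta4$ and $|\vp_j|\le C$ for $0\le j\le k+2$ and $1\le|z|\le1+h$.
\end{lemma}

\begin{proof}
We use induction on $j\ge1$ and decrease $h$ at each step. Assume that $|\vp_0|,\dots,|\vp_{j-1}|\le C_0$ for $1\le|z|\le1+h$ and, if $j\ge2$, that $\vp_1\ge\frac\eta4$ and $U\ge\frac12$ there. Differentiating \eqref{phieq}, we find
\begin{equation}\label{Lj}
\begin{split}
\cL\vp_{j-1}&\le C+o(1)|\vp_j|-\mathbf 1_{\{j=1\}}(\gamma-1)\mu|\vp_1|^\gamma,\\
|\cL\vp_j|&\le C(1+|\vp_j|)+o(1)\big(\vp_j^2+|\vp_{j+1}|\big).
\end{split}
\end{equation}
Let $K(y)=\sqrt{C_0+1-y}$, $\ell=1+h-|z|$ and $Z=LK(\vp_{j-1})/\ell$. For large $L$ we have $|\vp_j|<Z$ at $s=s_0$ and at $|z|=1$. Suppose that there is a first point of contact. There $|\vp_j|=Z$, $L/\ell\le Z\le CL/\ell$, $|\vp_{j+1}|=|Z_z|\le CZ^2$ and $\cL Z\le\cL|\vp_j|$. Furthermore,
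\[
\frac{\cL Z}Z=\frac{K'}K\cL\vp_{j-1}+\frac{\tilde B\operatorname{sgn}z}\ell+\lambda\Big(-\frac{K''}K\vp_j^2-\frac2{\ell^2}-2\frac{K'}K\frac{\vp_j\operatorname{sgn}z}\ell\Big).
\]
Here $K'\le-c_0$ and $K''\le-c_0$, so the last bracket is nonnegative for large $L$. If $j=1$, then $|\tilde B-B|/\ell\le\gamma\mu Z^\gamma/L$, which for large $L$ is absorbed by the contribution of $(\gamma-1)\mu Z^\gamma$ in \eqref{Lj}. If $j\ge2$, then $\tilde B-B=o(1)$. In both cases Lemma \ref{outflow} and \eqref{Lj} lead to
\[
\frac1{2k\ell}\le C+o(1)Z\le C+o(1)\frac L\ell,
\]
where $C$ does not depend on $L$ and does not increase when $h$ decreases. Since $\ell\le h$, this is false for small $h$ and $T$. So $|\vp_j|\le Z$, and $\vp_j$ is bounded once $h$ is halved.

After the step $j=1$ we still have to supply the two lower bounds. That for $U$ follows from the bound on $\vp_1$ if $h$ is small. For $\vp_1$ we compare with $Z=\frac\eta2-L(|z|-1)$. If $L$ is large, then $\vp_1>Z$ at $s=s_0$, at $|z|=1$ and at $|z|=1+h$. At a first point of contact we would have
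\[
-C-o(1)L\le\cL\vp_1\le\cL Z\le-\Big(\frac1{2k}-o(1)\Big)L,
\]
which is false for large $L$. So $\vp_1>Z$, and we decrease $h$ once more.
\end{proof}

\begin{lemma}\label{improve}
All inequalities in \eqref{H} other than those defining $\cB(s)$ are strict. If $\mathbf q(s_1)\in\partial\cB(s_1)$, then $\mathbf q(s)\notin\cB(s)$ for all $s>s_1$ close to $s_1$.
\end{lemma}

\begin{proof}
For $S$ and $r_*$, see Lemma \ref{outflow}. By Lemma \ref{collar} we may decrease $h$ so that, for $|z|\le1+h$, both \eqref{T2} and the bounds $|\vp_j|\le C_k\eta$, $j\le k+1$, hold. Let $1\le j\le k+2$. The expression $\partial_z^j(\mu\vp_1^\gamma)-\gamma\mu\vp_1^{\gamma-1}\vp_{j+1}$ is a linear combination of products
\[
(\partial_z^{i_0}\mu)\,\vp_1^\gamma\prod_{l=1}^n\frac{\vp_{1+i_l}}{\vp_1},\qquad i_0+\dots+i_n=j,\quad1\le i_l\le j-1\ \text{ for }l\ge1 .
\]
By \eqref{T2} and $(k-1)\gamma\ge k+2$, it follows that
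\begin{equation}\label{faa}
\big|\partial_z^j(\mu\vp_1^\gamma)-\gamma\mu\vp_1^{\gamma-1}\vp_{j+1}\big|\le Cd^4(d+|z|)^{k+2-j}.
\end{equation}

\emph{The two highest derivatives.} Let $j\in\{k+1,k+2\}$. Differentiating \eqref{phieq} $j$ times and using \eqref{faa}, we get
\[
\Big|\cL\vp_j+\Big(\frac jk-1\Big)\vp_j\Big|\le C_k\eta|\vp_j|+C_k\eta^2+o(1)(1+|\vp_{j+1}|)\qquad\text{for }|z|\le1+h .
\]
Let $Z=\frac\eta2+C_0(\frac z{1+h})^{2n}$, where $C_0$ is a bound for $|\vp_j|$ and $n\in\mathbb N$ is so large that $Z\le\frac{3\eta}4$ for $|z|\le1$. Then $|\vp_j|<Z$ at $s=s_0$ and at $|z|=1+h$. Also $\cL Z\ge-o(1)$, because $zB\ge0$. At a first point of contact we would have
\[
-o(1)\le\cL|\vp_j|\le-\Big(\frac1k-C_k\eta\Big)\frac\eta2+C_k\eta^2+o(1),
\]
which is false for small $\eta$ and $T$. Hence $|\vp_j|\le\frac{3\eta}4$ for $|z|\le1$.

\emph{The Taylor coefficients.} We differentiate \eqref{phieq} $j$ times at $z=0$, where $1\le j\le k$, and use $|q_0|\le d$ and $|q_i|\le Cd^{k-i}$ for $1\le i\le k+2$. The terms quadratic in $\vp$ contribute $O(d^{k-j+1})$, and diffusion contributes $O(d^4d^{k-j-2})$. The terms $F$, $\vp V$, $\vp_1\int_0^zV$ and, by \eqref{faa}, $\mu\vp_1^\gamma$ contribute $O(d^{k-j+1})$ as well. Finally, $\partial_z^jV=O(d^{k-1})$. Together with the undifferentiated equation, this gives
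\[
q_0'=q_0+O(d^2),\qquad q_1'=\Big(1-\frac1k\Big)q_1+V_z(0,s)+O(d^k),\qquad q_j'=\Big(1-\frac jk\Big)q_j+O(d^{k-j+1})
\]
for $2\le j\le k$. As $d$ decays exponentially in $s$, we get $|q_k-\eta|\le Cd(s_0)<\frac\eta4$.

If $j\ne1$ and $|q_j|$ attains its bound in $\cB(s)$, then $|q_j|'>0$, while the bound decreases. For $j=1$ we use the constant $C$ of Lemma \ref{outflow}, which does not depend on $A$. If $q_1=Ad^{k-1}$, then $q_1'\ge(\frac A2-C-o(1))d^{k-1}>0$ for large $A$. If $q_1=A^{-1}d^{k-1}$, then
\[
\big(q_1-A^{-1}d^{k-1}\big)'\le\Big(\frac{1+2\sigma}A-\frac1C+o(1)\Big)d^{k-1}<0
\]
for large $A$. So every face of the box is crossed transversally and outwards.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thmB} for $\gamma\ge\frac43$]
Suppose that $\TM>T$ for all data \eqref{dataII} with $\mathbf p\in\cB(s_0)$. As the nonlinearities are locally Lipschitz, $u\in C([0,T];C^1(\Ob))$ and $r_*$ depend continuously on $\mathbf p$. By local Schauder estimates, the functions $\vp_j$ are then continuous in $(z,s,\mathbf p)$ near every point where $U>0$ and $\vp_1>0$.

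Conditions \eqref{H} hold at $s_0$. Let $s^*(\mathbf p)$ be the supremum of all $s_1$ such that they hold on $[s_0,s_1]$. This number is finite, since otherwise $u(r_*(t),t)\ge\frac1{2(T-t)}$ for all $t<T$. By Lemma \ref{improve}, $\mathbf q(s)$ lies in the interior of $\cB(s)$ for $s_0\le s<s^*$, on its boundary for $s=s^*$, and outside it immediately afterwards. Hence $s^*$ is continuous, and $s^*=s_0$ on $\partial\cB(s_0)$.

Identify each $\cB(s)$ with $[-1,1]^k$ by increasing affine maps of the coordinates. Then $\mathbf p\mapsto\mathbf q(s^*(\mathbf p))$ is a continuous retraction of the cube onto its boundary, in contradiction to Brouwer's theorem. So $\TM\le T$ for some $\mathbf p$, and by Lemma \ref{local} the corresponding solution is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\frac{2(N-2)}{N-1}\le\frac43$ for $N\le4$ and $\frac{2(N-2)}{N-1}<\gamma_0$ for all $N\ge2$. All three statements therefore follow from Theorems \ref{thmA} and \ref{thmB}.
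\end{proof}

\end{document}
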